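\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\err}{err}
\title{Non-optimality of linear seeded extractors\\ and the threshold for random linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study seeded extractors that are linear maps for every fixed seed. At
fixed error, a random function extracts all but $O(1)$ bits from every
$n$-bit source of min-entropy $k$ with a seed of length $\log(n-k)+O(1)$.
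We show that linear maps cannot match these parameters. A linear strong
extractor with bounded entropy loss needs seed length
$\log n+\log\log(1+\min\{k,n-k\})-O(1)$. For $k=n/2$, one with seed length
$\log n+O(1)$ must lose a constant fraction of the entropy. This answers
the existence problem for optimal linear extractors in the negative. The
proof extends a greedy construction of Fancsali and Sziklai~\cite{FS}.

We also determine the seed length of a random linear strong extractor when
$k\le\log n$. At fixed error and optimal entropy loss it is
$\log n+\log k\pm O(1)$. More generally, $O(k(n+2^k))$ independent random
linear maps extract from all sources simultaneously, whereas the argument
through almost universal hashing uses order $n2^k$ maps. The proof filters
each source by subspaces and bounds an exponential moment at each step of
the filtration. It also shows that random linear codes over $\F_q$ of rate
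$\Omega(1/\log^2q)$ are list-recoverable from input lists of size $q/2$
with output lists of size $O(q)$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

\subsection{Linear seeded extractors}
\label{sec:definitions}

Let $q$ be a prime power and let $M_1,\dots,M_D:\F_q^n\to\F_q^m$ be linear maps, where $m\ge1$. We call the index $y\in\{1,\dots,D\}$ the \textbf{seed} and $d=\log D$ the \textbf{seed length}. Throughout, $\log$ has base two and $\ln$ is the natural logarithm. For a nonempty set $S\subseteq\F_q^n$, let $X$ be uniform on $S$ and put
\begin{equation}
\err(S)=\frac1D\sum_{y=1}^D\Delta(M_yX,\mathcal U_m),
\label{eq:err}
\end{equation}
where $\Delta$ is total variation distance and $\mathcal U_m$ is uniform on $\F_q^m$. A \textbf{random linear family} is one whose maps are independent uniform $m\times n$ matrices.

Now take $q=2$ and an integer $k\le n$. The family is a \textbf{linear strong $(k,\eps)$-extractor} if $\err(S)\le\eps$ whenever $|S|=2^k$. By convexity, the same error bound then holds for every source of min-entropy at least $k$. Its \textbf{entropy loss} is $\ell=k-m$. The source may depend on the entire family, and only the seed is independent of it.

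We use two related notions. If $d$ is an integer and $Y$ is a uniform seed, the family is a \textbf{linear $(k,\eps)$-extractor} if $\Delta(M_YX,\mathcal U_m)\le\eps$ whenever $|S|=2^k$. In this case the entropy loss is $\ell=k+d-m$. The family is a \textbf{linear lossless $(k,\eps)$-condenser} if
\[
\frac1D\sum_{y=1}^D|M_yS|\ge(1-\eps)|S|
\qquad\text{whenever }|S|=2^k.
\]

Without linearity, random functions give both kinds of extractor with
\begin{equation}
d=\log(n-k)+2\log(1/\eps)+O(1),
\qquad
\ell=2\log(1/\eps)+O(1);
\label{eq:optimal}
\end{equation}
see \cite[Chapter 6]{Vad}. Radhakrishnan and Ta-Shma \cite{RT} proved matching lower bounds, so we call these parameters \textbf{optimal}. Random functions likewise give lossless condensers with $D=O(n/\eps)$ and $m=k+\log(1/\eps)+O(1)$ \cite{CRVW}. We ask whether linear maps can attain these parameters, and how close a random linear family comes.

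\subsection{Linear extractors, list recovery, and subspace designs}
\label{sec:background}

Many of the standard extractors are linear. Examples include linear universal hashing \cite{ILL}, Trevisan's extractor and its refinements \cite{Tre,RRV}, and, among condensers, Cheraghchi's version \cite{Che} of the construction of Guruswami, Umans, and Vadhan \cite{GUV}. Linear extractors are also a basic ingredient of affine extractors, where the lack of optimal ones has been an obstacle \cite{CGL}.

The proof of \eqref{eq:optimal} takes a union bound over all $\binom{2^n}{2^k}$ sources. A random linear family contains only $Dmn$ random bits, and on a subspace source each seed fails with probability about $2^{-\ell}$. That proof therefore does not apply to it. Jaber, Kumar, and Zuckerman \cite{JKZ} describe the existence of good linear seeded extractors as a longstanding open problem, citing Wootters \cite[Question 7.6]{Woo}.

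A linear family defines the code $x\mapsto(M_1x,\dots,M_Dx)$, and extraction is a list-recovery property of this code. Linearity is known to be costly near list-recovery capacity over large alphabets \cite{CZ,LMS,LS}. Those bounds concern codes of constant rate. Extractors correspond to low rates, with input lists that fill a constant fraction of the alphabet.

For subspace sources, extraction says that the row spaces of the maps form a weak subspace design. Fancsali and Sziklai \cite{FS} studied such designs in finite geometry. They proved a lower bound given by a harmonic sum, and a larger one over algebraically closed fields. Our lower bound for arbitrary linear families builds on the first of these. Our main technical contribution goes in the other direction: for $k\le\log n$, a random linear family needs no more seeds for arbitrary sources than for subspaces, up to a constant factor.

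\subsection{Seed-length regimes and their predecessors}
\label{sec:corollaries}

We first state four corollaries over $\F_2$. They follow from the master theorem in Section~\ref{sec:master} and the lower bounds in Section~\ref{sec:lower-bounds}.

\begin{corollary}[Optimal linear extractors do not exist]
\label{cor:nonoptimal}
Consider a linear strong $(k,\eps)$-extractor with $0<\eps<1/2$, $1\le m\le k<n$, and entropy loss $\ell=k-m$. Its seed length satisfies
\begin{equation}
d\ge\log n+\log\log\bigl(1+\min\{k,n-k\}\bigr)-O_\ell(1).
\label{eq:nonoptimal}
\end{equation}
Moreover, if $\alpha n\le k\le(1-\alpha)n$ and $D\le Cn$, where $\alpha,C>0$, then
\begin{equation}
\ell+1\ge\frac\alpha2\,e^{-2C/\alpha}\,n.
\label{eq:linear-loss}
\end{equation}
\end{corollary}

At fixed $\eps$ and $\ell$, the right side of \eqref{eq:nonoptimal} exceeds the seed length in \eqref{eq:optimal} by an amount that tends to infinity with $k$, uniformly in $n$. For $k=n/2$, the second inequality shows the cost of insisting on optimal seed length: the entropy loss rises from $O(1)$ to $\Omega(n)$.

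\begin{corollary}[Random linear extractors with optimal entropy loss]
\label{cor:extractor}
Let $0<\eps<1$ and $k\le n$. If
\begin{equation}
1\le m\le k-2\log(1/\eps)-1,
\qquad
D\ge\frac{416\,k(n+2^k)}{\eps^4},
\label{eq:extractor}
\end{equation}
then a random linear family is a strong $(k,\eps)$-extractor with probability at least $1-2^{1-n}$.
\end{corollary}

\textbf{Comparison with almost universal hashing.} Chernoff's inequality shows that $D=O(\eps^{-4}n2^m)$ random maps satisfy $\Pr_y[M_yv=0]\le(1+\eps^2)2^{-m}$ for every $v\ne0$. The leftover hash lemma \cite{ILL} then gives an extractor with error $O(\eps)$. For fixed $\eps$ and $k\le\log n$, this exceeds the optimal seed length by about $k$ bits. Corollary~\ref{cor:extractor} reduces the excess to $\log k+O(1)$ bits, which is the correct value.

\begin{corollary}[The threshold for random linear maps]
\label{cor:threshold}
Fix $0<\eps<1/2$ and an integer $\ell\ge2\log(1/\eps)+1$. There are $c,C>0$ such that the following holds for all sufficiently large $n$, all $\ell<k\le\log n$, and $m=k-\ell$. The probability that a random linear family is a strong $(k,\eps)$-extractor is at least $1-2^{1-n}$ if $D\ge Cnk$, and at most $2^{-n/6}$ if $D\le cnk$.
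\end{corollary}

The table summarizes the number of seeds in the range of Corollary~\ref{cor:threshold}.

\begin{center}
\small
\begin{tabular}{@{}lcc@{}}
\toprule
\textbf{Family} & \textbf{Necessary} & \textbf{Sufficient}\\
\midrule
Arbitrary functions \cite{RT,Vad} & $\Omega(n)$ & $O(n)$\\
Random linear maps, by \cite{RT} and almost universality & $\Omega(n)$ & $O(n2^k)$\\
Best linear maps, Corollaries~\ref{cor:nonoptimal} and~\ref{cor:extractor} & $\Omega(n\log k)$ & $O(nk)$\\
Random linear maps, Corollary~\ref{cor:threshold} & $\Omega(nk)$ & $O(nk)$\\
\bottomrule
\end{tabular}
\end{center}

\begin{corollary}[Random linear lossless condensers]
\label{cor:condenser}
Let $0<\eps<1$ and $1\le k\le n$. If
\[
m\ge k+\log(4/\eps),
\qquad
D\ge\frac{24\,k(n+2^k)}{\eps},
\]
then a random linear family is a lossless $(k,\eps)$-condenser with probability at least $1-2^{1-n}$.
\end{corollary}

\subsection{The master theorem and its ingredients}
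\label{sec:master}

All our upper bounds come from an estimate for logarithms of fiber sizes, valid over every finite field. For $x\in S$ and a real number $a\ge0$, write
\[
f_y(x)=|\{z\in S:M_yz=M_yx\}|,
\qquad
L_a(S)=\frac1{D|S|}\sum_{y=1}^D\sum_{x\in S}\ln\frac{a+f_y(x)}{a+1}.
\]

\begin{theorem}[Master theorem]
\label{thm:master}
Let $q$ be a prime power and let $n,m\ge1$ and $2\le K\le q^n$ be integers. Fix $a\ge0$ and $0<\eta<1$, and set
\[
B=q^m,\qquad \sigma=\frac{6(n+K)\ln q\,\ln K}{D}.
\]
With probability at least $1-2q^{-n}$, a random linear family of $D$ maps satisfies
\begin{equation}
\boxed{\;
(1-\eta)L_a(S)\le\ln\left(1+\frac{K-1}{(a+1)B}\right)+\frac\sigma\eta
\;}
\label{eq:master}
\end{equation}
for every $S\subseteq\F_q^n$ with $|S|=K$.
\end{theorem}

Taking $a=K/B$ gives extractors, and taking $a=0$ gives condensers.

The proof attaches a chain of subspaces to each source. Early subspaces in the chain account for much of the source's entropy per dimension. Their contribution to $L_a(S)$ concentrates poorly, but their dimension is small, so there are few of them. Later subspaces may have large dimension. We show that the concentration improves enough to compensate, by sampling collisions of a map one at a time and bounding what the earlier samples reveal about the next.

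The chain is a Harder--Narasimhan filtration \cite{HN} for an entropy function. Related decompositions along critical subspaces occur in the theory of Brascamp--Lieb inequalities \cite{BCCT}, which Brakensiek, Chen, Dhar, and Zhang \cite{BCDZ} applied to list recovery. Rudra and Wootters \cite{RW} used a dichotomy between good moment bounds and large low-dimensional subsets. Charging a configuration according to its rank is the basis of the threshold theory for random linear codes \cite{MRRSW,LMS}. The new step here is the exponential moment bound in Claim~\ref{clm:moment}.

\subsection{Lower bounds from subspace sources}
\label{sec:lower-bounds}

Both lower bounds use only sources that are uniform on linear subspaces.

\begin{theorem}[Arbitrary linear families]
\label{thm:all}
Let $0<\eps<1/2$ and $1\le k<n$, and consider $D$ linear maps $\F_2^n\to\F_2^m$.
\begin{enumerate}
\item[(a)] If they form a strong $(k,\eps)$-extractor with $\ell=k-m\ge0$, then
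\begin{equation}
2\eps D\ge\max\left\{
m\ln\frac{n-m+1}{\ell+1},\quad
\frac{n-k-\ell}{\ell+1}\ln\frac{k+1}{\ell+1}
\right\}.
\label{eq:strong-lower}
\end{equation}
\item[(b)] If they form a $(k,\eps)$-extractor with $D=2^d$ and $0\le\ell=k+d-m<k$, then
\begin{equation}
2\eps D\ge\frac{n-m-2\ell}{\ell+1}\ln\frac{k+d+1}{\ell+d+1}.
\label{eq:weak-lower}
\end{equation}
\item[(c)] If they form a lossless $(k,\eps)$-condenser with $m\ge k$, then
\begin{equation}
2\eps D\ge(n-m)\ln\frac{m+1}{m-k+1}.
\label{eq:condenser-lower}
\end{equation}
\end{enumerate}
\end{theorem}

Suppose that $k\le(1-\alpha)n$ for a fixed $\alpha>0$. At fixed error, part (b) rules out optimal linear extractors, strong or not, whenever $k/\log n\to\infty$. Part (c) rules out linear lossless condensers with $D=O(n/\eps)$ and $m=k+\log(1/\eps)+O(1)$ whenever $k/\log(1/\eps)\to\infty$.

\textbf{Comparison with Fancsali and Sziklai.} Given a harmonic-sum number of subspaces of equal dimension, they greedily construct a subspace of complementary dimension meeting all of them \cite[Section 1.4]{FS}. Part (c) and the first bound in part (a) are obtained by stopping their construction early. The other two bounds need intersections of higher dimension, which Lemma~\ref{lem:greedy} supplies by proceeding in blocks. Our contribution to Theorem~\ref{thm:all} is this extension and the consequence for extractors.

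For random families the logarithmic factor can be replaced by a linear one.

\begin{theorem}[Random linear families]
\label{thm:random}
Let $0<\eps<1/2$, $1\le m\le k\le n/3$, and $\ell=k-m$. If
\begin{equation}
2\eps D<\left\lfloor\frac{nm}{48(\ell+1)}\right\rfloor,
\label{eq:random-lower}
\end{equation}
then a random linear family over $\F_2$ is a strong $(k,\eps)$-extractor with probability at most $2^{-n/6}$.
\end{theorem}

For $k=n/3$ and bounded entropy loss, random linear maps therefore need seed length $2\log n-O(1)$, about twice the optimum at fixed error.

\subsection{List recovery with large input lists}
\label{sec:list-recovery}

When $m=1$, a random linear family is the generator matrix of a random linear code over $\F_q$ with message length $n$ and block length $D$.

\begin{corollary}[Output lists linear in the alphabet size]
\label{cor:list-recovery}
Let $q$ be a prime power, $0<\eps<1$, and $K=\lceil2q/\eps^2\rceil$. Suppose that
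\[
n\ge K,\qquad \frac nD\le\frac{\eps^4}{1728\ln q\,\ln K}.
\]
With probability at least $1-2q^{-n}$, a random linear family with $m=1$ has the following property. For every $s$ and all sets $T_1,\dots,T_D\subseteq\F_q$ of size at most $s$, fewer than $K$ messages $x$ satisfy $M_yx\in T_y$ for more than $(s/q+\eps)D$ indices $y$.
\end{corollary}

\textbf{Comparison with earlier list-recovery bounds.} For $s=\Omega(q)$ and fixed $\eps$, the output list has size $O(s)$. Rudra and Wootters \cite{RW} obtain quasipolynomial output lists. The polynomial bounds of \cite{BCDZ} and the nearly optimal bounds of Hair and Sahai \cite{HS} require fields much larger than the input lists. Doron, Mosheiff, Resch, and Ribeiro \cite{DMRR} treat small fields, with constants depending on $q$ and $s$. Several of these results reach rates close to capacity, which Corollary~\ref{cor:list-recovery} does not.

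\subsection{The limits of these results}
\label{sec:limits}

We settle the existence problem in the form \eqref{eq:optimal}, where optimality is up to additive constants. We do not decide the weaker form, which asks for a linear extractor with seed length $O(\log n)$ and bounded entropy loss for every $k$. Corollary~\ref{cor:extractor} gives this only for $k=O(\log n)$. The term $2^k$ is the cost of describing the source in Claim~\ref{clm:count}.

Two further gaps remain. For $k\le\log n$, the best linear family needs between $n\log k$ and $nk$ seeds, up to constants. Also, our extractor bounds are not sharp in $\eps$. In particular, for $k=n/2$ and $\eps\le1/\log n$, inequality \eqref{eq:strong-lower} does not improve the order of the bound in \cite{RT}.

\subsection{Organization}

Section~\ref{sec:upper-proofs} proves the master theorem and Corollaries~\ref{cor:extractor}, \ref{cor:condenser}, and~\ref{cor:list-recovery}. Section~\ref{sec:all-proof} proves Theorem~\ref{thm:all} and Corollary~\ref{cor:nonoptimal}. Section~\ref{sec:random-proof} proves Theorem~\ref{thm:random} and Corollary~\ref{cor:threshold}. The proofs use only linear algebra and basic facts about probability and Shannon entropy.

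\section{Proofs of the upper bounds}
\label{sec:upper-proofs}

\subsection{Proof of the master theorem}
\label{sec:master-proof}

Fix the parameters of Theorem~\ref{thm:master} and a set $S\subseteq\F_q^n$ of size $K$. We write $\E_x$ for the average over $x\in S$. For a subspace $V\subseteq\F_q^n$, put
\[
N_V(x)=|S\cap(x+V)|,\qquad \psi(V)=\E_x\ln N_V(x).
\]
The function $\psi$ is nondecreasing under inclusion, with $\psi(0)=0$ and $\psi(\F_q^n)=\ln K$.

For a linear map $M:\F_q^n\to\F_q^m$, define
\begin{align*}
c_V(x)&=N_{V\cap\ker M}(x),
&\Gamma(V)&=\E_x\ln\bigl(a+c_V(x)\bigr),\\
P_V(x)&=a+c_V(x)+\frac{K-N_V(x)}B,
&\Phi(V)&=\E_x\ln P_V(x).
\end{align*}
These quantities depend on $M$ only through its restriction $M|_V$, and $P_V(x)\ge c_V(x)\ge1$. If $M$ is uniform and $v\notin V$, then $Mv$ is uniform and independent of $M|_V$. Hence
\begin{equation}
\E_M\bigl[P_U(x)\bigm|M|_V\bigr]=P_V(x)
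\qquad\text{whenever }V\subseteq U.
\label{eq:martingale}
\end{equation}
In particular, $P_V(x)-a$ is the expected size of the fiber through $x$, given $M|_V$.

Our first claim limits how much this prediction can grow when more of the map is revealed.

\begin{claim}[Comparison with the source entropy]
\label{clm:comparison}
For every linear map $M$ and all subspaces $W\subseteq V$,
\[
\Phi(V)-\Phi(W)\le\psi(V)-\psi(W).
\]
\end{claim}

\begin{proof}
Let $X$ be uniform on $S$, and let $X_A$ denote its coset modulo a subspace $A$. With entropy measured in natural units, $\psi(A)=\ln K-H(X_A)$. The pair $(X_A,X_W)$ carries the same information as $X_{A\cap W}$, and each member of the pair determines $X_{A+W}$. Subadditivity of entropy, conditional on $X_{A+W}$, therefore gives
\begin{equation}
\psi(A)-\psi(A\cap W)\le\psi(A+W)-\psi(W).
\label{eq:supermodular}
\end{equation}

Put $u(x)=a+(K-N_W(x))/B\ge0$. Since $N_V(x)\ge N_W(x)$ and $c_V(x)\ge c_W(x)$,
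\[
\frac{P_V(x)}{P_W(x)}\le\frac{c_V(x)+u(x)}{c_W(x)+u(x)}\le\frac{c_V(x)}{c_W(x)}.
\]
Take logarithms and average. With $A=V\cap\ker M$, this gives $\Phi(V)-\Phi(W)\le\psi(A)-\psi(A\cap W)$. The claim follows from \eqref{eq:supermodular} and $A+W\subseteq V$.
\end{proof}

Next we choose a chain of subspaces above which $\psi$ grows more and more slowly. The chain depends on $S$ but not on $M$. Put $t_j=2^{j-1}$ for $j\ge1$.

\begin{claim}[Filtration of the source]
\label{clm:filtration}
There are subspaces $0=U_0\subseteq U_1\subseteq\dots\subseteq U_J$ such that $S$ lies in one coset of $U_J$,
\begin{equation}
\psi(V)-\psi(U_j)\le\frac\eta{t_j}\dim(V/U_j)
\qquad(1\le j\le J,\ V\supseteq U_j),
\label{eq:slope}
\end{equation}
and
\begin{equation}
\sum_{j=1}^J\frac{\dim U_j}{t_j}\le\frac{2\ln K}\eta.
\label{eq:budget}
\end{equation}
\end{claim}

\begin{proof}
Given $U_{j-1}$, choose $U_j$ to maximize $\psi(U)-(\eta/t_j)\dim U$ among the subspaces $U\supseteq U_{j-1}$. Comparing $U_j$ with $V$ gives \eqref{eq:slope}. In particular, $\ln K-\psi(U_j)\le\eta n/t_j$. If $S$ meets two cosets of $U_j$, then $\psi(U_j)\le\ln(K-1)$. Thus $S$ lies in one coset of $U_J$ for some $J$.

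Comparing $U_i$ with $U_{i-1}$ gives $(\eta/t_i)\dim(U_i/U_{i-1})\le\psi(U_i)-\psi(U_{i-1})$. Since $\sum_{j\ge i}1/t_j=2/t_i$,
\[
\sum_{j=1}^J\frac{\dim U_j}{t_j}
\le2\sum_{i=1}^J\frac{\dim(U_i/U_{i-1})}{t_i}
\le\frac2\eta\,\psi(U_J)=\frac{2\ln K}\eta.
\qedhere
\]
\end{proof}

For subspaces $W\subseteq U$, define a function of the map $M$ by
\begin{equation}
G_{S,W,U}(M)=\Phi(U)-\Phi(W)-\eta\bigl(\Gamma(U)-\Gamma(W)\bigr).
\label{eq:G}
\end{equation}
The central step is that slow growth of $\psi$ above $W$ gives a strong bound on the upper tail of this function.

\begin{claim}[Exponential moment of one step]
\label{clm:moment}
Let $W\subseteq U$ be subspaces and let $t\ge1$ be an integer. If $t\ge2$, assume that
\begin{equation}
\psi(V)-\psi(W)\le\frac{2\eta}t\dim(V/W)
\qquad\text{whenever }W\subseteq V\subseteq U.
\label{eq:moment-hypothesis}
\end{equation}
Then a uniform linear map $M$ satisfies
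\[
\E_M\exp\bigl(t\,G_{S,W,U}(M)\bigr)\le1.
\]
\end{claim}

\begin{proof}
Given $M$, sample independent pairs $(x_1,z_1),\dots,(x_t,z_t)$ as follows. Choose $x_i$ uniformly from $S$. There are $c_U(x_i)-c_W(x_i)$ points $z\in S$ with $z-x_i\in U\setminus W$ and $Mz=Mx_i$. Let $z_i$ equal each of them with probability $1/P_U(x_i)$, and otherwise let $z_i$ be a blank symbol $*$. The blank has probability $R(x_i)/P_U(x_i)$, where
\[
R(x)=a+c_W(x)+\frac{K-N_U(x)}B
\]
depends only on $M|_W$. For $0\le s\le t$, put
\[
V_s=W+\operatorname{span}\{z_i-x_i:i\le s,\ z_i\ne*\},
\qquad
Y_s=\prod_{i=1}^s\frac{P_U(x_i)}{P_{V_{i-1}}(x_i)}.
\]
Thus $W\subseteq V_s\subseteq U$.

We first show that $\E Y_t=1$, where the expectation is over both $M$ and the pairs. Fix a sequence $\omega=(x_1,z_1,\dots,x_s,z_s)$ in which each $z_i$ is either blank or a point of $S$ with $z_i-x_i\in U\setminus W$. It determines $V_0,\dots,V_s$. Let $w_i=R(x_i)$ if $z_i=*$, and let $w_i$ be the indicator of $M(z_i-x_i)=0$ otherwise. The factors $P_U(x_i)$ cancel in the product
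\[
\Pr[\omega\mid M]\,Y_s=\prod_{i=1}^s\frac{w_i}{K\,P_{V_{i-1}}(x_i)},
\]
and the right side depends on $M$ only through $M|_{V_s}$. Conditioning on $M|_{V_s}$ separately for each $\omega$ and using \eqref{eq:martingale}, we obtain, for $s<t$,
\[
\E Y_{s+1}
=\sum_\omega\E_M\left[\Pr[\omega\mid M]\,Y_s\;\E_x\frac{P_U(x)}{P_{V_s}(x)}\right]
=\sum_\omega\E_M\bigl[\Pr[\omega\mid M]\,Y_s\bigr]
=\E Y_s.
\]
Since $Y_0=1$, it follows that $\E Y_t=1$.

Now fix $M$. Using $1-u\le-\ln u$, the probability that a given pair is not blank is
\[
\pi=\E_x\frac{c_U(x)-c_W(x)}{P_U(x)}
\le\E_x\left(1-\frac{a+c_W(x)}{a+c_U(x)}\right)
\le\Gamma(U)-\Gamma(W).
\]
Also $\E[\dim(V_{i-1}/W)\mid M]\le(i-1)\pi$. Claim~\ref{clm:comparison} and \eqref{eq:moment-hypothesis} therefore give
\[
\E[\Phi(V_{i-1})\mid M]\le\Phi(W)+\frac{2\eta}t(i-1)\pi.
\]
For $i=1$ this holds without \eqref{eq:moment-hypothesis}, because $V_0=W$. Given $M$, the point $x_i$ is uniform and independent of $V_{i-1}$. Consequently
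\begin{align*}
\E[\ln Y_t\mid M]
&=\sum_{i=1}^t\bigl(\Phi(U)-\E[\Phi(V_{i-1})\mid M]\bigr)\\
&\ge t\bigl(\Phi(U)-\Phi(W)\bigr)-\eta(t-1)\pi
\;\ge\; t\,G_{S,W,U}(M).
\end{align*}
Jensen's inequality gives $\exp(tG_{S,W,U}(M))\le\E[Y_t\mid M]$. Averaging over $M$ proves the claim.
\end{proof}

To take a union bound we need to count the functions \eqref{eq:G}. They do not depend on the relative positions of the different cosets of $U$, so there are few of them when $\dim U$ is small.

\begin{claim}[Counting the steps]
\label{clm:count}
Let $b\ge1$. As $S$ ranges over the $K$-element subsets of $\F_q^n$ and $W\subsetneq U$ range over subspaces with $\dim U=b$, there are at most $q^{b(n+2K)}$ distinct functions $G_{S,W,U}$.
\end{claim}

\begin{proof}
Partition $S$ by the cosets of $U$ and translate each part into $U$. The four numbers $N_W(x)$, $N_U(x)$, $c_W(x)$, and $c_U(x)$ involve only differences between $x$ and points in its own part. Hence $W$, $U$, and the list of translated parts determine $G_{S,W,U}$.

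We specify $W$ and $U$ by $\dim W$ and an ordered basis of $U$ that begins with a basis of $W$. This gives at most $bq^{bn}$ choices. We specify the parts by a sequence of $K$ points of $U$, divided into consecutive blocks. This gives at most $q^{bK}2^{K-1}$ choices. Finally, $b2^{K-1}\le2^{bK}\le q^{bK}$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:master}]
For $b,j\ge1$, let $\mathcal G_{b,j}$ consist of the functions $G$ counted in Claim~\ref{clm:count} that satisfy $\E_M\exp(t_jG(M))\le1$. For each of them, independence of the maps and Markov's inequality show that
\begin{equation}
\sum_{y=1}^DG(M_y)\le\frac{2b(n+K)\ln q+j\ln2}{t_j}
\label{eq:good-event}
\end{equation}
fails with probability at most $2^{-j}q^{-2b(n+K)}$. Therefore \eqref{eq:good-event} holds for all $b$, $j$, and $G\in\mathcal G_{b,j}$, except with probability at most
\[
\sum_{j\ge1}\sum_{b\ge1}2^{-j}q^{-bn}=\frac1{q^n-1}\le2q^{-n}.
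\]

Fix a family for which it holds, and let $S$ be any set of size $K$. Take the chain from Claim~\ref{clm:filtration} and put $G_j=G_{S,U_{j-1},U_j}$. For $j\ge2$, inequality \eqref{eq:slope} at index $j-1$ gives \eqref{eq:moment-hypothesis} with $W=U_{j-1}$ and $t=t_j$, because $t_j=2t_{j-1}$. For $j=1$ we have $t_1=1$. By Claim~\ref{clm:moment}, either $U_j=U_{j-1}$ and $G_j=0$, or $G_j\in\mathcal G_{b,j}$ with $b=\dim U_j$. Summing \eqref{eq:good-event} and using \eqref{eq:budget} and $\sum_{j\ge1}j/t_j=4$, we get
\begin{equation}
\sum_{y=1}^D\sum_{j=1}^JG_j(M_y)
\le\frac{4(n+K)\ln q\,\ln K}\eta+4\ln2
\le\frac{\sigma D}\eta.
\label{eq:total}
\end{equation}
The last step uses $2(n+K)\ln q\ln K\ge6(\ln2)^2>4\ln2$.

The sum over $j$ telescopes. At the bottom of the chain,
\[
\Phi(U_0)=\ln\left(a+1+\frac{K-1}B\right),\qquad\Gamma(U_0)=\ln(a+1).
\]
At the top, $S$ lies in one coset of $U_J$, so for $M=M_y$ we have $\Phi(U_J)=\Gamma(U_J)=\E_x\ln(a+f_y(x))$. Hence
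\[
\sum_{j=1}^JG_j(M_y)
=(1-\eta)\,\E_x\ln\frac{a+f_y(x)}{a+1}-\ln\left(1+\frac{K-1}{(a+1)B}\right).
\]
Substituting in \eqref{eq:total} and dividing by $D$ gives \eqref{eq:master}.
\end{proof}

\subsection{Proofs of the upper-bound corollaries}
\label{sec:corollary-proofs}

We first convert \eqref{eq:master} into a bound on total variation distance.

\begin{lemma}[Extraction over every field]
\label{lem:extraction}
Let $0<\eps<1$ and let $K\le q^n$ be an integer. If
\[
K\ge\frac{2q^m}{\eps^2},\qquad D\ge\frac{864(n+K)\ln q\,\ln K}{\eps^4},
\]
then, with probability at least $1-2q^{-n}$, a random linear family has $\err(S)\le\eps$ for every set $S$ of size $K$.
\end{lemma}

\begin{proof}
Put $\mu=K/B$, and apply Theorem~\ref{thm:master} with $a=\mu$ and $\eta=\eps^2/12$. Then $\sigma\le\eta^2$ and $\eta<1/12$, so
\begin{equation}
L_\mu(S)\le\frac{\ln2+\eta}{1-\eta}\le\ln2+2\eta.
\label{eq:Lmu}
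\end{equation}
For a uniform seed $y$ and a uniform $z\in\F_q^m$, let $r=|S\cap M_y^{-1}(z)|/\mu$. Then $\E r=1$ and $\err(S)=\frac12\E|r-1|$. Set $\phi(r)=r\ln\frac{1+r}2$. Grouping the points of $S$ by their fibers gives
\[
L_\mu(S)=\E\phi(r)+\ln\frac{2\mu}{\mu+1}\ge\E\phi(r)+\ln2-\frac1\mu.
\]
Together with \eqref{eq:Lmu}, this yields $\E\phi(r)\le1/\mu+2\eta\le2\eps^2/3$.

We have $\phi(1)=0$, $\phi'(1)=1/2$, and $\phi''(\xi)\ge1/(1+\xi)\ge1/(2+r)$ for $\xi$ between $1$ and $r$. Taylor's theorem gives
\[
\phi(r)\ge\frac{r-1}2+\frac{(r-1)^2}{2(2+r)}.
\]
By the Cauchy--Schwarz inequality,
\[
4\err(S)^2\le\E(2+r)\cdot\E\frac{(r-1)^2}{2+r}\le6\,\E\phi(r)\le4\eps^2.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extractor}]
Use Lemma~\ref{lem:extraction} with $q=2$ and $K=2^k$, noting that $864(\ln2)^2<416$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:list-recovery}]
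Since $n+K\le2n$, Lemma~\ref{lem:extraction} applies with $m=1$. Suppose that $K$ messages have the stated agreement, and let $X$ be uniform on their set $S$. Then $\Pr[M_YX\in T_Y]>s/q+\eps$ for a uniform seed $Y$. A uniform field element lies in $T_Y$ with probability at most $s/q$. Thus $\err(S)>\eps$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:condenser}]
Use Theorem~\ref{thm:master} with $q=2$, $K=2^k$, $a=0$, and $\eta=1/2$. Since $48(\ln2)^2<24$, we have $\sigma\le\eps/8$, and hence $L_0(S)\le2K/B+4\sigma\le\eps$. For each seed,
\[
1-\frac{|M_yS|}K=\E_x\left(1-\frac1{f_y(x)}\right)\le\E_x\ln f_y(x).
\]
The average of the right side over the seeds is $L_0(S)$.
\end{proof}

\section{Proof of the lower bound for arbitrary linear families}
\label{sec:all-proof}

We enlarge a subspace $h$ dimensions at a time. At each stage we choose the new directions so that a fresh group of maps gains no rank. The case $h=1$, $k=m$ is, up to duality, the construction in \cite[Section 1.4]{FS}.

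\begin{lemma}[Greedy construction in blocks]
\label{lem:greedy}
Let $M_1,\dots,M_D:\F^n\to\F^m$ be linear maps over any field. Let $h,k$ be integers with
\[
1\le h\le k\le m+h-1,\qquad m+2h\le n+2,
\]
and put
\[
T=\frac{n-m-2h+2}h\,\ln\frac{m+h}{m-k+2h-1}.
\]
There is a $k$-dimensional subspace $W$ such that $\dim(W\cap\ker M_y)\ge h$ for at least $\min\{D,T\}$ indices $y$.
\end{lemma}

\begin{proof}
The hypotheses imply $k\le n$. Say that a subspace \emph{spoils} $y$ if it meets $\ker M_y$ in dimension at least $h$. Any larger subspace then spoils $y$ as well. Let $J=\lfloor k/h\rfloor$. We construct
\[
W_J\subset W_{J-1}\subset\dots\subset W_0,\qquad\dim W_j=k-jh,
\]
starting from an arbitrary $W_J$. For $j\ge1$, set
\[
r_j=m-k+(j+1)h-1\ge1,
\qquad
s_j=\left\lfloor\frac{n-k+(j-1)h}{r_j}\right\rfloor.
\]

Suppose that $W_j$ has been chosen, with $j\ge1$. If it does not spoil $y$, then $\dim M_yW_j\ge k-jh-h+1$. The subspace $M_y^{-1}(M_yW_j)$ therefore has codimension at most $r_j$ in $\F^n$, and it contains $W_j$. Select $s_j$ unspoiled indices, or all of them if fewer remain. The intersection of the corresponding subspaces has dimension at least
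\[
n-s_jr_j\ge k-(j-1)h.
\]
Choose $W_{j-1}\supset W_j$ inside this intersection. For each selected index, $M_yW_{j-1}=M_yW_j$, so $W_{j-1}$ spoils $y$.

Thus $W_0$ spoils either all the indices or at least $s_1+\dots+s_J$ of them. Since $\lfloor u/r\rfloor\ge(u-r+1)/r$ for integers $u\ge0$ and $r\ge1$,
\[
s_j\ge\frac{n-m-2h+2}{r_j}\ge\frac{n-m-2h+2}h\,\ln\frac{r_{j+1}}{r_j}.
\]
The logarithms telescope. We have $r_1=m-k+2h-1$, and $r_{J+1}\ge m+h$ because $(J+1)h\ge k+1$. Hence $s_1+\dots+s_J\ge T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
All the logarithms in the theorem are nonnegative, so in each bound we may assume that the factor before the logarithm is nonnegative. This is exactly the hypothesis $m+2h\le n+2$ in the corresponding application of Lemma~\ref{lem:greedy}. In each case we find a $k$-dimensional source showing that $\eps\ge\min\{D,T\}/(2D)$. Since $\eps<1/2$, this forces $2\eps D\ge T$.

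For the second bound in (a), take $h=\ell+1$. Then $T$ is the second expression in \eqref{eq:strong-lower}. Each spoiled seed has $\dim M_yW\le k-h=m-1$, so its output is at distance at least $1/2$ from uniform.

For the first bound in (a), pass to the dual space. For each $y$, choose an $m$-dimensional subspace $A_y\subseteq(\F_2^n)^*$ containing the rows of $M_y$, and a linear map $(\F_2^n)^*\to\F_2^{n-m}$ with kernel $A_y$. Apply Lemma~\ref{lem:greedy} to these maps with $(m,k,h)$ replaced by $(n-m,n-k,1)$. Now $T$ is the first expression in \eqref{eq:strong-lower}. We obtain an $(n-k)$-dimensional subspace meeting $A_y$ nontrivially for at least $\min\{D,T\}$ indices. Let $W\subseteq\F_2^n$ be its annihilator, which has dimension $k$. For each of these indices, either $M_y$ has rank less than $m$, or a nontrivial combination of its rows vanishes on $W$. In both cases $M_yW\ne\F_2^m$, and the output is again at distance at least $1/2$ from uniform.

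For (b), take $h=\ell+1$. Then $m-k+h=d+1$, and $T$ is the right side of \eqref{eq:weak-lower}. Suppose that $s$ seeds are spoiled. Each of their images of $W$ has at most $2^{k-h}=2^m/(2D)$ points. The union of these images has uniform measure at most $s/(2D)$, while the output lies in it with probability at least $s/D$. Hence $\eps\ge s/(2D)$.

For (c), take $h=1$. Then $T$ is the right side of \eqref{eq:condenser-lower}, and $|M_yW|\le|W|/2$ for every spoiled seed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonoptimal}]
For \eqref{eq:nonoptimal} we may assume that $n\ge4\ell$, since bounded $n$ is absorbed by the error term. We use $2\eps<1$ and the concavity inequality
\[
\ln\left(1+\frac u{\ell+1}\right)\ge\frac{\ln(1+u)}{\ell+1}\qquad(u\ge0).
\]
If $k\ge n/2$, then $m\ge n/4$, and the first bound in \eqref{eq:strong-lower} gives
\[
D\ge\frac n4\ln\left(1+\frac{n-k}{\ell+1}\right)\ge\frac{n\ln(1+n-k)}{4(\ell+1)}.
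\]
If $k\le n/2$, then $n-k-\ell\ge n/4$. Also $m\ge1$ implies $m\ge k/(\ell+1)$. The second bound gives
\[
D\ge\frac n{4(\ell+1)}\ln\left(1+\frac m{\ell+1}\right)\ge\frac{n\ln(1+k)}{4(\ell+1)^3}.
\]
Taking logarithms proves \eqref{eq:nonoptimal}.

For \eqref{eq:linear-loss}, suppose first that $m\le k/2$. Then $\ell\ge\alpha n/2$, which is enough. Otherwise $m\ge\alpha n/2$ and $n-m+1\ge\alpha n$, so the first bound in \eqref{eq:strong-lower} gives
\[
\ln\frac{\alpha n}{\ell+1}\le\frac Dm\le\frac{2C}\alpha.
\qedhere
\]
\end{proof}

\section{Proof of the lower bound for random linear families}
\label{sec:random-proof}

We apply the second moment method to the number of subspaces on which many maps fail together. Fix $1\le m\le k$ and put $\ell=k-m$. For a $k$-dimensional subspace $W\subseteq\F_2^n$ and a uniform map $M:\F_2^n\to\F_2^m$, let $F_W$ be the event that $MW\ne\F_2^m$, and let $p$ be its probability. The restriction $M|_W$ is a uniform $m\times k$ matrix. Either its first $m-1$ rows are dependent, or its last row lies in their span with probability $2^{m-1-k}$. Hence
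\begin{equation}
p\ge2^{-\ell-1}.
\label{eq:p}
\end{equation}

\begin{lemma}[Correlation of two failures]
\label{lem:correlation}
If $W$ and $W'$ have dimension $k$ and $\dim(W\cap W')=i$, then
\[
\Pr[F_W\cap F_{W'}]\le p^2\,2^{8i(\ell+1)/m}.
\]
\end{lemma}

\begin{proof}
For $i=0$ the events are independent. For $i\ge m/8$, use $\Pr[F_W\cap F_{W'}]\le p\le p^22^{\ell+1}$.

Suppose that $1\le i<m/8$. Condition on $M|_{W\cap W'}$, and let $r\le i$ be its rank. The two events are now independent. Each has the probability $p_r$ that $k-i$ uniform vectors fail to span $\F_2^{m-r}$. This is nonincreasing in $r$, so $p_i\le\E p_r=p$. A union bound over hyperplanes and \eqref{eq:p} give
\[
p_r\le2^{m-r}2^{-(k-i)}\le2^{i-\ell}\le2^{i+1}p.
\]
A union bound over the nonzero vectors of $W\cap W'$ gives $\Pr[r<i]\le2^{i-m}$. Therefore
\[
\Pr[F_W\cap F_{W'}]=\E p_r^2\le p^2\bigl(1+2^{3i+2-m}\bigr).
\]
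Finally, $3i+3\le6i<3m/4$, and so
\[
\log\bigl(1+2^{3i+2-m}\bigr)\le2^{3i+3-m}\le2^{-m/4}\le\frac4m\le\frac{8i(\ell+1)}m.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $t$ be the minimum of $D$ and the right side of \eqref{eq:random-lower}. Then $t>2\eps D$. Let $Z$ count the $k$-dimensional subspaces $W$ with $M_yW\ne\F_2^m$ for all $y\le t$. Any such subspace has $\err(W)\ge t/(2D)>\eps$, so it suffices to bound $\Pr[Z>0]$ from below.

Let $W$ and $W'$ be independent uniform $k$-dimensional subspaces. There are at most $2^{ik}$ subspaces of $W$ of dimension $i$. Each lies in $W'$ with probability
\[
\prod_{j=0}^{i-1}\frac{2^k-2^j}{2^n-2^j}\le2^{-i(n-k)}.
\]
Since $k\le n/3$, we get $\Pr[\dim(W\cap W')=i]\le2^{-in/3}$. Lemma~\ref{lem:correlation} and the inequality $8t(\ell+1)/m\le n/6$ now give
\[
\frac{\E Z^2}{(\E Z)^2}
\le\sum_{i\ge0}2^{-in/3}\,2^{in/6}
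=\frac1{1-2^{-n/6}}.
\]
Hence $\Pr[Z>0]\ge(\E Z)^2/\E Z^2\ge1-2^{-n/6}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Since $2^k\le n$, Corollary~\ref{cor:extractor} gives the first assertion with $C=832\eps^{-4}$. For the second, note that $m\ge k/(\ell+1)$. If $n$ is sufficiently large, then $k\le n/3$ and the right side of \eqref{eq:random-lower} is at least $nk/(96(\ell+1)^2)$. Theorem~\ref{thm:random} therefore applies with $c=1/(96(\ell+1)^2)$.
\end{proof}

\end{document}
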